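# An elementary proof of the regularity of upper envelopes in big cohomology classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the regularity theorem of Berman and Demailly for the quasi-plurisubharmonic envelope of a big $(1,1)$-class on a compact complex manifold. The proof rests on Taylor's formula and the maximum principle for subharmonic functions of one variable. It needs no Monge-Ampère equation, no curvature computation and no resolution of singularities. It also bounds the full real Hessian, so that the envelope is locally $C^{1,1}$ outside an analytic set. A variant treats forms with bounded coefficients.

**Résumé.** Nous donnons une preuve courte du théorème de régularité de Berman et Demailly pour l'enveloppe quasi-plurisousharmonique d'une classe grosse. Elle repose sur la formule de Taylor et le principe du maximum, et montre en outre que l'enveloppe est localement $C^{1,1}$ hors d'un ensemble analytique. Une variante traite les formes à coefficients bornés.

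**Key words.** Plurisubharmonic function, upper envelope, big class, Kähler current, infimal convolution, analytic disc.

**Mots-clés.** Fonction plurisousharmonique, enveloppe supérieure, classe grosse, courant kählérien, inf-convolution, disque analytique.

**AMS Classification.** 32U05, 32J25, 32W20

## 1. The regularity theorem

Throughout, $X$ is a compact complex manifold of dimension $n$ with a hermitian form $\omega$, and $dd^c=\frac{i}{2\pi}\partial\bar\partial$. We fix a smooth closed real $(1,1)$-form $\alpha$. A function $\psi$ is called $\alpha$-psh if $\psi+g$ is plurisubharmonic (psh) for every local solution $g$ of $dd^cg=\alpha$.

**(1.1) Definition.** *The class $\{\alpha\}$ is* big *if some $\alpha$-psh function $\psi$ on $X$ satisfies $\alpha+dd^c\psi\ge\varepsilon\omega$ with $\varepsilon>0$.*

The manifolds carrying a big class are those of the Fujiki class $\mathcal C$ [DP04]. By [Dem92], bigness amounts to the existence of an $\alpha$-psh function $\psi_0$ such that

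$$\alpha+dd^c\psi_0\ge\varepsilon_0\omega,\qquad\varepsilon_0>0,\tag{1.2}$$

and which is locally of the form

$$\psi_0=c\log\sum|f_l|^2+\text{a smooth function},\qquad c>0,\quad f_l\text{ holomorphic}.\tag{1.3}$$

These two results only explain the hypotheses below and are not used in the proof.

**(1.4) Theorem.** *Assume that $\{\alpha\}$ is big, let $\psi_0$ satisfy (1.2) and (1.3), and put $Z_0=\psi_0^{-1}(-\infty)$. Then*

$$\varphi:=\sup\{\psi\le0,\ \psi\ \alpha\text{-psh on }X\}$$

*is $\alpha$-psh on $X$ and locally $C^{1,1}$ on $X\smallsetminus Z_0$. There are constants $B,C>0$ such that, almost everywhere on $X\smallsetminus Z_0$,*

$$|\nabla\varphi|_\omega+|\nabla^2\varphi|_\omega\le Ce^{B(\varphi-\psi_0)}.\tag{1.5}$$

*In particular, after enlarging $C$, we have $|dd^c\varphi|_\omega\le C(|\psi_0|+1)^2e^{B|\psi_0|}$ there. Moreover $\varphi$ is locally $C^{1,1-\delta}$ on $X\smallsetminus Z_0$ for $0<\delta<1$, and $D^2\varphi\in L^p_{\rm loc}(X\smallsetminus Z_0)$ for all $p>0$.*

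The last two sentences follow from (1.5) because $\varphi\le0$. They are the conclusions of Theorem 1.4 of Berman and Demailly [BD12], whose argument combines the regularization of currents by the flow of a Chern connection [Dem94] with the Kiselman-Legendre transform. Di Nezza and Trapani [DT24] explain that some mixed terms are unaccounted for in Lemma 1.12 of [BD12]. They complete the argument by means of a preliminary Hölder estimate, a finer use of [Dem94], and a passage to a line bundle over a modification of $X$.

For nef and big classes, Berman [Ber19] gave another proof based on Monge-Ampère equations. Second order estimates for such equations have recently been obtained without nefness [GM26], [Tru26], by much heavier methods than those used here. Regularity $C^{1,1}$ was known for big line bundles [Ber09], for Kähler classes [Tos18], [CZ19], and for nef and big classes [CTW18]. We are not aware of an earlier proof for an arbitrary big class.

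As in [BD12], we build from $\varphi$ a new competitor for the envelope and read off the estimate from the fact that it lies below $\varphi$. The ingredients of our competitor have classical models.

- Ferrier [Fer73] and Siciak [Sic82] regularized a psh function $u$ by $-\log\inf_x\big(e^{-u(x)}+|x-z|/\delta\big)$, which is psh by Oka's theorem on the boundary distance (see [Sno24, §3]). Lemma 1.7 is a second order version with a variable weight. The weight replaces the holomorphic vector fields used in [Ber09].
- Symmetric differences go back, in this subject, to Bedford and Taylor [BT76]. Our three-point penalty is of the kind used by Ishii and Lions [IL90] to prove semiconcavity.
- The gluing follows Richberg [Ric68]; see also [Dem92] and [BK07]. Qin [Qin26, Lemmas 2.1 and 3.1] glues local Kiselman transforms in this manner to study the continuity of $\varphi$.

We use three textbook facts ([Dem12, Chapter I, §5] and [Hör90, Theorem 1.6.3]).

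(a) The upper semicontinuous regularization of the supremum of a family of psh functions, locally uniformly bounded above, is psh.

(b) A function which is psh outside a nowhere dense analytic set, and locally bounded above near that set, extends by upper limits to a psh function.

(c) An upper semicontinuous function $\theta$ on an open set $\Omega\subset\mathbb C^n$ is psh if the following holds. For every closed disc $\Delta\subset\Omega$ in a complex line and every holomorphic polynomial $P$, the inequality $\theta\le\operatorname{Re}P$ on $\partial\Delta$ implies the same inequality on $\Delta$.

*Proof.* By (a), the regularization $\varphi^*$ is a competitor, so $\varphi=\varphi^*$ is $\alpha$-psh. Subtracting a constant from $\psi_0$ affects only $C$, so we may assume

$$\psi_0\le\varphi\le0.\tag{1.6}$$

Given three points $x,y,z\in\mathbb C^n$, write $x=z+m+v$ and $y=z+m-v$, and set

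$$N(x,y,z)=|v|^2+|m|=\Big|\frac{x-y}2\Big|^2+\Big|\frac{x+y}2-z\Big|.$$

For any function $h$ we abbreviate $\langle h\rangle=\frac12\big(h(x)+h(y)\big)$. Let $U(r)$ be the open ball of radius $r$ centered at $0$.

**(1.7) Lemma.** *Let $u$ be psh near $\overline U(4)$. Let $w$ be smooth and strictly psh on an open set $\Omega\subset U(3)$, with $w\le u-2$. Then the function $\theta$ defined by*

$$e^{-\theta(z)}=\min_{x,y\in\overline U(4)}\Big(e^{-\langle u\rangle}+N(x,y,z)\,e^{-w(z)}\Big)$$

*is psh on $\Omega$.*

*Proof of lemma.* The expression to be minimized is positive and lower semicontinuous in $(x,y,z)$. Hence the minimum is attained and $\theta$ is upper semicontinuous. Comparison with $x=y=z$ shows that $\theta\ge u>-\infty$ on $\Omega$, and that a minimizing pair satisfies $N\le e^{w(z)-u(z)}<1/4$. Such a pair therefore lies in the open ball $U(4)$.

Suppose that criterion (c) fails for some $\Delta$ and $P$. After adding a positive constant to $P$, we have $\theta\le\operatorname{Re}P$ on $\Delta$, with equality exactly on a nonempty compact set $E$ disjoint from $\partial\Delta$. We show that $E$ is open in $\Delta$, which is absurd.

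Let $z_0\in E$, let $z_0+m\pm v$ be a minimizing pair at $z_0$, and put $N_0=|v|^2+|m|$. Since $w$ is strictly psh, its Taylor expansion of order two provides a holomorphic polynomial $Q$ with $\operatorname{Re}Q\le w$ near $z_0$ and equality at $z_0$. For $z\in\Delta$ near $z_0$ define

$$\tau(z)=\exp\tfrac12\big((Q-P)(z)-(Q-P)(z_0)\big),$$

$$x(z)=z+\tau(z)^2m+\tau(z)v,\qquad y(z)=z+\tau(z)^2m-\tau(z)v.$$

These two points depend holomorphically on $z$ and stay in $U(4)$. Thus

$$s(z)=\tfrac12\big(u(x(z))+u(y(z))\big)-\operatorname{Re}P(z)$$

is subharmonic near $z_0$. The factor $\tau$ has been chosen so that

$$N(x(z),y(z),z)\,e^{\operatorname{Re}P(z)-w(z)}\le N_0|\tau(z)|^2e^{\operatorname{Re}(P-Q)(z)}=\lambda,$$

where $\lambda=N_0e^{\operatorname{Re}P(z_0)-w(z_0)}$ is a constant. By the definition of $\theta$,

$$1\le e^{\operatorname{Re}P(z)-\theta(z)}\le e^{-s(z)}+\lambda,\tag{1.8}$$

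and both inequalities are equalities at $z_0$. So $s$ has a local maximum at $z_0$, and is therefore constant near $z_0$. The right hand side of (1.8) then equals $1$ near $z_0$, which means that $E$ contains a neighborhood of $z_0$. $\square$

We return to the theorem. The plan is to apply the lemma in finitely many charts and take the maximum of the resulting functions.

*Choice of constants.* Take finitely many holomorphic charts $\kappa_j$ with image $U(5)$, and put $U_j(r)=\kappa_j^{-1}(U(r))$. We choose them so that the $U_j(1)$ cover $X$. Using a cut-off function, we then regard $\kappa_j$ as a smooth map $X\to\mathbb C^n$, unchanged near $\overline U_j(4)$. Set

$$N_j=N\big(\kappa_j(x),\kappa_j(y),\kappa_j(z)\big).$$

Let $h$ be smooth on $X$ and let $x,y,z\in\overline U_j(4)$. In the chart $\kappa_j$, Taylor's formula at the midpoint $z+m$ gives

$$\langle h\rangle=h(z+m)+O(|v|^2)=h(z)+O(N_j),\qquad|h(x)-h(y)|^2=O(N_j).\tag{1.9}$$

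Taking $h=\kappa_k$, we find $A\ge1$ such that for all $j,k$

$$N_k\le AN_j\qquad\text{on }\overline U_j(4)^3.\tag{1.10}$$

Put $\rho_j=|\kappa_j|^2\log(2A)\ge0$, and choose $B>0$ with $B\varepsilon_0\omega>dd^c\rho_j$ for all $j$. The envelope associated with $B\alpha$ is $B\varphi$. We replace $\alpha,\psi_0,\varphi$ by $B\alpha,B\psi_0,B\varphi$. Then (1.6) still holds, we have

$$\alpha+dd^c(\psi_0-\rho_j)>0\qquad\text{on }X\smallsetminus Z_0,\tag{1.11}$$

and it remains to prove (1.5) with $B=1$.

Choose smooth real functions $g_k$ on $X$ with $dd^cg_k=\alpha$ near $\overline U_k(4)$. By (1.9), there is $K\ge1$ such that for all $j,k$

$$|\langle g_k\rangle-g_k(z)|\le KN_j\qquad\text{on }\overline U_j(4)^3.\tag{1.12}$$

Finally, fix $M\ge8K$ so large that, for all $j,k$ and all $x,y,z\in\overline U_j(4)$,

$$z\in U_k(1)\ \text{ and }\ N_j\le1/M\quad\Longrightarrow\quad x,y\in U_k(4).\tag{1.13}$$

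This is possible because $N_j\le1/M$ places $x$ and $y$ at distance $O(M^{-1/2})$ from $z$.

*Local competitors.* For $z\in U_j(3)\smallsetminus Z_0$ and $x,y\in\overline U_j(4)$, put

$$F_j=e^{g_j(z)-\langle\varphi+g_j\rangle},\qquad G_j=MN_j\,e^{\rho_j(z)-\psi_0(z)},\qquad e^{-\theta_j(z)}=\min_{x,y}\,(F_j+G_j).$$

Then $\theta_j+g_j$ is the function of Lemma 1.7 associated with

$$u=\varphi+g_j,\qquad w=\psi_0+g_j-\rho_j-\log M.$$

The hypotheses of the lemma follow from (1.3), (1.6), (1.11) and $M\ge8>e^2$. Hence $\theta_j$ is $\alpha$-psh on $U_j(3)\smallsetminus Z_0$. Moreover $\theta_j\le0$, since (1.6) and (1.12) give

$$F_j+G_j\ge e^{-KN_j}+MN_j\ge1.$$

*Gluing.* We claim that

$$\theta_j(z)\le\theta_k(z)\qquad\text{if }z\in\big(U_j(3)\smallsetminus U_j(2)\big)\cap U_k(1),\quad z\notin Z_0.\tag{1.14}$$

Let $(x,y)$ be a minimizing pair for $\theta_j(z)$. Comparison with the pair $(z,z)$ gives $F_j+G_j\le e^{-\varphi(z)}\le e^{-\psi_0(z)}$. Therefore

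$$F_j\le e^{-\psi_0(z)}\qquad\text{and}\qquad N_j\le1/M.$$

By (1.13), the pair $(x,y)$ is admissible in the definition of $\theta_k(z)$. From (1.12) and the inequality $e^t\le1+2t$ on $[0,1]$ we get

$$F_k\le F_je^{2KN_j}\le F_j+4KN_je^{-\psi_0(z)}\le F_j+\tfrac12G_j.$$

Since $|\kappa_k(z)|<1$ and $|\kappa_j(z)|\ge2$, inequality (1.10) gives

$$e^{\rho_k(z)}N_k\le2A^2N_j\le\tfrac12(2A)^4N_j\le\tfrac12e^{\rho_j(z)}N_j,$$

that is, $G_k\le\frac12G_j$. Thus $F_k+G_k\le F_j+G_j$, which proves (1.14).

Now define

$$\theta(z)=\max\{\theta_j(z)\ ;\ U_j(3)\ni z\},\qquad z\in X\smallsetminus Z_0.$$

Given $z_0\notin Z_0$, pick $k$ with $z_0\in U_k(1)$. If $z_0\notin U_j(3)$, then $U_j(2)$ misses a neighborhood of $z_0$, and by (1.14) the index $j$ can be dropped from the maximum near $z_0$. So $\theta$ is, near $z_0$, the maximum of a fixed finite family of $\alpha$-psh functions.

Consequently $\theta$ is $\alpha$-psh and nonpositive on $X\smallsetminus Z_0$. By (b) it extends to a competitor for the envelope, whence

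$$\theta_j\le\theta\le\varphi\qquad\text{on }U_j(3)\smallsetminus Z_0.\tag{1.15}$$

*Conclusion.* We work in the chart $\kappa_j$, on $U_j(3)\smallsetminus Z_0$. Put $u=\varphi+g_j$ and $W=Me^{\rho_j+\varphi-\psi_0}$. Both functions are locally bounded there. Inequality (1.15) says that $F_j+G_j\ge e^{-\varphi(z)}$ for all $x,y\in\overline U_j(4)$, or equivalently

$$e^{u(z)-\langle u\rangle}\ge1-W(z)N_j.$$

Taking logarithms, we obtain

$$\langle u\rangle-u(z)\le2W(z)N_j\qquad\text{whenever }W(z)N_j\le\tfrac12.\tag{1.16}$$

Let $\xi\in\mathbb C^n$ be a unit vector and $t>0$. Apply (1.16) first with $x=y=z+t\xi$, for which $N_j=t$, and then with $x,y=z\pm t\xi$, for which $N_j=t^2$. For $t$ small, locally uniformly in $z$, this gives

$$\frac{u(z+t\xi)-u(z)}t\le2W(z),\qquad\frac{u(z+t\xi)+u(z-t\xi)-2u(z)}{t^2}\le4W(z).$$

Let $D_\xi$ denote the real directional derivative. As $t\to0$ we find $D_\xi u\le2W$ and $D_\xi^2u\le4W$ in the sense of distributions. Now $D_{-\xi}u=-D_\xi u$, and $D_\xi^2u+D_{i\xi}^2u\ge0$ because $u$ is psh. Hence

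$$-2W\le D_\xi u\le2W,\qquad-4W\le D_\xi^2u\le4W.$$

By polarization, all first and second derivatives of $u$ are functions bounded by a constant multiple of $W$. So $u$ agrees almost everywhere with a locally $C^{1,1}$ function. It agrees with it everywhere, since a psh function is the limit of its means over small balls.

The charts are finite in number, and $g_j$, $\rho_j$ are smooth on $X$. Estimate (1.5) follows. $\square$

**(1.17) Remark.** The proof gives $B=B_0/\varepsilon_0$, where $B_0$ depends only on $\omega$ and the chosen charts. Remark 1.18 of [BD12] proposes a value of $B_0$ in terms of the curvature of $\omega$. We make no claim about that particular value.

## 2. Extension to forms with bounded coefficients

Remark 1.19 of [BD12] states that the bound on the complex Hessian persists when $\alpha$ has only $L^\infty$ coefficients. We recover this by using analytic discs in place of pairs of points. The local potentials of such a form have bounded Laplacian, so they are $C^1$, and $\alpha$-psh functions are defined as before.

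**(2.1) Theorem.** *Let $\alpha$ be a closed real $(1,1)$-form with $L^\infty$ coefficients, and let $\psi_0$ satisfy (1.2) and (1.3). Then the envelope $\varphi$ has locally bounded complex Hessian on $X\smallsetminus Z_0$, and*

$$|dd^c\varphi|_\omega\le Ce^{B(\varphi-\psi_0)}$$

*almost everywhere on that set, for some $B,C>0$.*

*Proof.* Let $\mathbb D$ be the unit disc and $\mu$ its area measure, normalized to have mass $1$. Throughout section 1, replace the pairs $(x,y)$ by the holomorphic maps $f:\mathbb D\to\overline U(4)$ with $f(0)=z$, and put

$$\langle h\rangle=\int_{\mathbb D}h\circ f\,d\mu,\qquad N(f)=\sup_{\mathbb D}|f-z|^2.$$

For discs in $X$ we set $N_j=N(\kappa_j\circ f)$. We check each place where the nature of the pairs or the smoothness of $\alpha$ was used.

*The lemma.* The holomorphic maps $\mathbb D\to\overline U(4)$ form a compact set by Montel's theorem. On this set $N$ is lower semicontinuous, and $\langle u\rangle$ is upper semicontinuous by Fatou's lemma. So the minimum is attained and $\theta$ is upper semicontinuous. Comparison with the constant disc shows that a minimizer $f_0$ at $z_0$ has $N(f_0)<1/4$.

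In place of $x(z),y(z)$ we use the discs

$$f_z=z+\tau(z)(f_0-z_0).$$

For $z$ near $z_0$ they take values in $U(4)$ and satisfy $N(f_z)=|\tau(z)|^2N(f_0)$. The function $z\mapsto\int u\circ f_z\,d\mu$ is subharmonic. Thus (1.8) and the end of the proof of the lemma are unchanged.

The lemma remains true when $w$ is only continuous and psh. Indeed, such a $w$ is locally a uniform limit of smooth strictly psh functions $w_\nu\le w$. If $|w_\nu-w|\le\eta$, the corresponding functions $\theta$ differ by at most $\eta$.

*The constants.* Inequality (1.10) holds because $\kappa_k$ is Lipschitz. Condition (1.13), whose conclusion now reads $f(\mathbb D)\subset U_k(4)$, holds for large $M$ as before.

The local potentials of $\alpha$ are $C^1$, so their cut-offs $g_k$ still have bounded $dd^cg_k$. For $K$ large, both functions $K|\kappa_j-\kappa_j(z)|^2\pm g_k$ are therefore psh near $\overline U_j(4)$. The mean value inequality along $f$ gives (1.12).

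*The estimate.* The construction and gluing of the $\theta_j$ used nothing else, so (1.16) holds. Apply it to $f(\zeta)=z+t\zeta\xi$ with $|\xi|=1$, divide by $t^2$, and let $t\to0$. As $\int|\zeta|^2d\mu=\frac12$, we obtain

$$0\le\sum_{p,q}\frac{\partial^2u}{\partial z_p\partial\bar z_q}\,\xi_p\bar\xi_q\le4W$$

in the sense of distributions. Since $dd^c\varphi=dd^cu-\alpha$ and $W\ge1$, the theorem follows. $\square$
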